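\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname*{res}}

\begin{document}

\title{Reduced divisors on the spectral curve and\\ Kowalevski gyrostat in two fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral curve of the Reyman--Semenov-Tian-Shansky Lax matrix is a double covering of an elliptic curve. We reduce the divisor of poles of the Baker--Akhiezer function modulo the fibres of this covering. The result is an explicit set of complex canonical variables of separation for the Kowalevski gyrostat in two constant fields, which has three degrees of freedom, and for the gyrostat in one field at any value of the area integral. The separating polynomial contains one square root, and for the generic gyrostat in one field we prove that no rational separation on this curve exists.
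\end{abstract}

\section{Introduction}

Let an integrable system with $n$ degrees of freedom have a Lax matrix $L(u)$. Its eigenvector
\begin{equation}\label{ba}
L(u)\psi=\mu\psi\,,\qquad \vec\alpha\cdot\psi=1\,,
\end{equation}
is a meromorphic function on the spectral curve $\Gamma$: $\det(L(u)-\mu)=0$. In Sklyanin's method \cite{skl} one looks for a normalization $\vec\alpha$ such that the poles of this Baker--Akhiezer function supply exactly $n$ pairs of canonical variables. The equation of $\Gamma$ then separates the Hamilton--Jacobi equation.

The Kowalevski top \cite{kow} and its generalization, the gyrostat in two constant fields, have a $4\times4$ Lax matrix found by Reyman and Semenov-Tian-Shansky \cite{rs,brs}. Here $\Gamma$ has genus $n+1$, there is a double covering $\pi:\Gamma\to\mathcal E$ of an elliptic curve, and $\psi$ has too many poles. In \cite{ts} Tsiganov projected the three poles of the top to $\mathcal E$ and reduced the resulting divisor to a single point. The coordinates of this point are integrals of motion, so it does not see the motion along a Liouville torus.

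For the gyrostat in one field the following is known. In 2002 Kuznetsov found canonical variables of separation on $\Gamma$ at zero area integral $c_2$, and posed the case $c_2\neq0$ as an open problem \cite{kuz}. Komarov and Tsiganov obtained quadratures for any $c_2$ by mapping the flow to the Clebsch system \cite{kt}; their map does not preserve the Lie--Poisson brackets. The Clebsch system was later reduced to quadratures on a pair of different curves by means of an eightfold covering of its phase space \cite{fms}. Marikhin and Sokolov wrote the action of the gyrostat as a sum over three points of a curve, subject to one constraint \cite{ms}. The related Prym varieties and Abel--Prym maps are studied in \cite{brs,fgn,sh}.

For two generic fields the flow is known to be linear on a Prym variety \cite{brs}. To our knowledge, variables have been separated only on invariant submanifolds of dimension at most four in the six-dimensional phase space, see \cite{kh,ks}.

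In this note the reduction is carried out on $\Gamma$ itself. We choose $\vec\alpha$ so that two poles of $\psi$ form a fibre of $\pi$, and discard this fibre. Exactly $n$ points remain. Theorem \ref{main} states that they are canonical variables of separation on an open dense part of the whole phase space, both for two fields ($n=3$) and for one field with arbitrary $c_2$ ($n=2$).

The construction is suggested by a classical fact: the theta divisor of $\Gamma$ meets a generic translate of $\pi^*\mathcal E$ in two points. See \cite{barth} for this geometry in genus three, and \cite{hur} for a general discussion of separation of variables and Prym varieties. The idea of computing a symplectic form as a sum of residues is taken from \cite{ahh,kp}. The proof of Theorem \ref{main} is a direct calculation and does not rely on the results of these papers.

\subsection{Description of the model}

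Three real vectors $\ell,g,h$ have the Lie--Poisson brackets
\begin{equation}\label{pb}
\{\ell_i,\ell_j\}=\varepsilon_{ijk}\ell_k\,,\qquad
\{\ell_i,g_j\}=\varepsilon_{ijk}g_k\,,\qquad
\{\ell_i,h_j\}=\varepsilon_{ijk}h_k\,,
\end{equation}
and the components of $g$ and $h$ commute. For $\gamma\in\mathbb R$ the Hamiltonian of the gyrostat is
\begin{equation}\label{H}
H=\ell_1^2+\ell_2^2+\ell_3^2+(\ell_3+\gamma)^2-2(g_1+h_2)\,.
\end{equation}
We write $x^2=x\cdot x$ for the bilinear square of a vector and put
\begin{gather*}
p=g-\ii h\,,\qquad q=g+\ii h\,,\qquad f=g\times h=\frac{p\times q}{2\ii}\,,\qquad \sigma=p\cdot q\,,\\
r=(\ell_3+\gamma)\,\ell+(g_3,\;h_3,\;-g_1-h_2)\,.
\end{gather*}
According to \cite{rs,brs}, $H$ is in involution with two commuting integrals, which we take in the form
\begin{equation}\label{IG}
I=r^2+2f_3-2\ell_1(\ell\cdot g)-2\ell_2(\ell\cdot h)\,,\qquad
G=2\,r\cdot f+(\ell\cdot g)^2+(\ell\cdot h)^2\,.
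\end{equation}
At $h=0$ and $\gamma=0$ the combination $K=H^2+4\sigma-4I$ is the Kowalevski integral.

The phase space $M$ is a symplectic leaf of dimension $2n$ of one of two types.
\begin{itemize}
\item \emph{Two fields}, $n=3$. The Casimir functions $g^2$, $h^2$, $g\cdot h$ have any values such that $f\neq0$ and $p^2\neq0$. Here $M\simeq T^*SO(3)$.
\item \emph{One field}, $n=2$. Here $h=0$, and $c_1=g^2>0$ and $c_2=\ell\cdot g$ have any values. Then $p=q=g$, $f=0$ and $G=c_2^2$.
\end{itemize}
Parallel fields are reduced to one field by a rotation of the body axes. We do not consider Yehia's case $p^2=0$, that is $g^2=h^2$ and $g\cdot h=0$, which has an additional symmetry \cite{yeh}.

Locally on $M$ we have $g=\mathcal Rg^0$ and $h=\mathcal Rh^0$, where $g^0,h^0$ are constant and $\mathcal R\in SO(3)$. For one field this requires the choice of a local section. Define a vector of 1-forms $\Omega$ by $d\mathcal R\,\mathcal R^{-1}x=\Omega\times x$, so that
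\begin{equation}\label{mc}
dp=\Omega\times p\,,\qquad dq=\Omega\times q\,,\qquad d\Omega_1=\Omega_2\wedge\Omega_3\quad\text{and cyclically}.
\end{equation}
The symplectic form of the leaf is $d\theta$, where
\[
\theta=\ell\cdot\Omega
\]
is the Liouville form of $T^*SO(3)$. With the signs in (\ref{pb}), an equality $d\theta=\sum dY_j\wedge dX_j$ means that $\{X_j,Y_k\}=\delta_{jk}$.

All functions and forms below are complex-valued. We use the components $x_\pm=x_1\pm\ii x_2$, in which
\begin{equation}\label{vec}
\begin{gathered}
x\cdot z=x_3z_3+\tfrac12(x_+z_-+x_-z_+)\,,\\
(x\times z)_\pm=\pm\ii(x_3z_\pm-x_\pm z_3)\,,\qquad
(x\times z)_3=\tfrac{\ii}{2}(x_+z_--x_-z_+)\,.
\end{gathered}
\end{equation}

\section{Reduced divisor on the spectral curve}

Up to conjugation and a constant factor, the Lax matrix of \cite{rs,brs} depends only on $u=-\lambda^2$, where $\lambda$ is the original spectral parameter. We write it as
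\begin{equation}\label{lax}
L(u)=\begin{pmatrix}A&B\\ C&-A^T\end{pmatrix},
\end{equation}
\[
A=\begin{pmatrix}-\gamma&p_3\\ q_3/u&2\ell_3+\gamma\end{pmatrix},\quad
B=\begin{pmatrix}p_-&\ell_-\\ \ell_-&q_-/u-2\end{pmatrix},\quad
C=\begin{pmatrix}q_+/u&\ell_+\\ \ell_+&p_+-2u\end{pmatrix}.
\]
Introduce a scalar and a vector
\[
m(u)=2u+H+\frac{\sigma}{u}\,,\qquad w(u)=(0,0,u)+r+\frac{f}{u}\,.
\]
Multiplying the blocks and using (\ref{vec}), we obtain
\begin{equation}\label{L2}
L^2=\begin{pmatrix}N&-2w_-J\\ 2w_+J&N^T\end{pmatrix},\qquad
N=\begin{pmatrix}m-2w_3&2(\ell\cdot p-u\ell_-)\\ 2(\ell\cdot q/u-\ell_+)&m+2w_3\end{pmatrix},
\end{equation}
where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $\tr L^2=4m$ and $(L^2-m)^2=4Y(u)$, with
\begin{equation}\label{Y}
\begin{split}
Y(u)&=w^2+(\ell\cdot p-u\ell_-)(\ell\cdot q/u-\ell_+)\\
&=u^2+(H-\gamma^2)u+I+\frac Gu+\frac{f^2}{u^2}\,.
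\end{split}
\end{equation}
The blocks $B$ and $C$ are symmetric, so the characteristic polynomial of $L$ is even in $\mu$. It therefore equals $\Phi=(\mu^2-m)^2-4Y$, and the spectral curve is
\begin{equation}\label{curve}
\Gamma:\quad \Phi(u,\mu)=\mu^4-2\Bigl(2u+H+\frac\sigma u\Bigr)\mu^2+4\gamma^2u+K+\frac{2\sigma H-4G}{u}+\frac{p^2q^2}{u^2}=0\,.
\end{equation}
The covering $\pi$ sends $(u,\mu)$ to the point $(u,y)$ of the curve
\[
\mathcal E:\quad y^2=Y(u)\,,\qquad y=\tfrac12\bigl(\mu^2-m(u)\bigr)\,.
\]

\subsection{Dynamical normalization}

We look for a similarity transformation which keeps the form (\ref{lax}) and makes $L^2$ block triangular. The entry $N_{12}=2\ell_-(u_0-u)$ has a single zero, and we put
\begin{equation}\label{tau}
u_0=\frac{\ell\cdot p}{\ell_-}\,,\qquad y_0=\sqrt{w(u_0)^2}\,,\qquad
\tau=-\frac{w_3(u_0)+y_0}{w_-(u_0)}\,.
\end{equation}
Either sign of the square root may be taken. For any vector $x$ define $x'$ by
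\begin{equation}\label{prime}
x'_-=x_-\,,\qquad x'_3=x_3+\tau x_-\,,\qquad x'_+=x_+-2\tau x_3-\tau^2x_-\,.
\end{equation}
The map $x\mapsto x'$ is a complex rotation, so it respects scalar and cross products.

Since $w'_3(u_0)=-y_0$ and $w^2={w'_3}^2+w'_+w_-$, the function
\[
w'_+(u)=-2\tau u+r'_++f'_+/u
\]
vanishes at $u_0$. Consequently
\begin{equation}\label{k}
w'_+(u)=\ell_-(u_0-u)\,k(u)\,,\qquad k(u)=k_0+\frac{k_1}{u}\,,\qquad
k_0=\frac{2\tau}{\ell_-}\,,\quad k_1=\frac{f'_+}{\ell\cdot p}\,.
\end{equation}
For one field the term $f/u$ is absent and we set $k_1=0$, also when $c_2=0$.

Now let
\begin{equation}\label{gauge}
\tilde L=\begin{pmatrix}1&0\\-Z&1\end{pmatrix}L\begin{pmatrix}1&0\\Z&1\end{pmatrix}
=\begin{pmatrix}\tilde A&B\\ \tilde C&-\tilde A^T\end{pmatrix},\qquad
Z=\begin{pmatrix}k(u)&\tau\\ \tau&0\end{pmatrix}.
\end{equation}
With $\beta=\gamma-\tau\ell_-$, the entries of $\tilde A=A+BZ$ and of the symmetric matrix $\tilde C=C-ZA-A^TZ-ZBZ$ are
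\begin{equation}\label{ac}
\begin{aligned}
a_{11}&=kp_--\beta\,,&\qquad c_{11}&=q'_+/u+2\tau^2+2\beta k-p_-k^2\,,\\
a_{12}&=p'_3\,,& c_{12}&=\ell'_+-kp'_3\,,\\
a_{21}&=(q'_3+k_1\ell_-)/u\,,& c_{22}&=p'_+-2u\,,\\
a_{22}&=2\ell'_3+\beta\,.
\end{aligned}
\end{equation}
By (\ref{L2}) and (\ref{k}), the lower left block of $\tilde L^2$ is
\[
2w_+J+N^TZ-ZN+2w_-ZJZ=\bigl(2w'_+-kN_{12}\bigr)J=0\,.
\]
Computing the same block from (\ref{gauge}), we get the basic identity
\begin{equation}\label{sym}
\tilde C\tilde A=\tilde A^T\tilde C\,,\qquad\text{that is}\qquad
c_{11}a_{12}+c_{12}(a_{22}-a_{11})-c_{22}a_{21}=0\,.
\end{equation}
The diagonal blocks of $\tilde L^2$ are $\tilde N=\tilde A^2+B\tilde C=N-2w_-JZ$ and $\tilde N^T$, where
\begin{equation}\label{Nt}
\tilde N_{11}=m-2w'_3\,,\qquad \tilde N_{22}=m+2w'_3\,,\qquad \tilde N_{12}=2\ell_-(u_0-u)\,.
\end{equation}
We also need two limits at $u=\infty$, which follow from $2\tau=k_0\ell_-$:
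\begin{equation}\label{inf}
a_{11}(\infty)=b-\gamma\,,\qquad \varkappa:=c_{11}(\infty)=k_0(2\gamma-b)\,,\qquad b=\tau\ell_-+k_0p_-\,.
\end{equation}

\begin{lemma}\label{gen}
For every $\gamma$ and every leaf $M$ described in Section 1.1, the functions
\[
\ell_-\,,\quad w_-(u_0)\,,\quad y_0\,,\quad \tau\,,\quad \varkappa\,,\quad p'_3\,,\quad p'_+-2u_0
\]
are nonzero on an open dense subset of $M$, for both signs of $y_0$. The same holds for $\ell\cdot p$ and $k_1$ if $n=3$, and for $g'_+$ if $n=2$.
\end{lemma}

\begin{proof}
The product of the two branches of each function is rational on the connected real algebraic manifold $M$. So it is enough to find a point at which no branch vanishes.

Fix a real unit vector $\nu$ with $\nu_3\nu_-\neq0$. If $n=3$, take $\ell=s\nu$ and suppose that $\nu\cdot p\neq0$. If $n=2$, take $g\perp\nu$ and $\ell=s\nu+c_2g/c_1$. Let $s\to\infty$. In the first case $u_0=\nu\cdot p/\nu_-$ is a nonzero constant, and in the second $u_0\to0$. In both cases
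\[
s^{-2}w(u_0)\to\nu_3\,\nu\,,\qquad \tau\to\tau_\pm=-\frac{\nu_3\pm1}{\nu_-}\neq0\,,\qquad \varkappa\to-2\tau_\pm^2\neq0\,.
\]
In the limit, $x'_3$ is the scalar product of $x$ with $(\tau_\pm,-\ii\tau_\pm,1)$, and $x'_+$ is its scalar product with a nonzero isotropic vector. Neither of these vectors is proportional to $\nu$.

If $n=3$, the remaining conditions thus require finitely many nonzero linear forms not to vanish at $p$ or at $f$. Under rotations of the pair $(g,h)$ each of $p$ and $f$ spans $\mathbb C^3$, so the conditions hold for a generic rotation. If $n=2$, the vector $g$ runs over a circle which spans $\nu^\perp$. The limiting forms $g'_3$ and $g'_+$ are not identically zero on this plane, so a generic $g$ will do.
\end{proof}

From now on we work on this open dense subset.

\subsection{Mumford's coordinates and variables of separation}

The reduced divisor is cut out by the determinant of the block $\tilde C$,
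\begin{equation}\label{Delta}
\Delta(u)=(p'_+-2u)\Bigl(\frac{q'_+}{u}+2\tau^2+2\beta k(u)-p_-k(u)^2\Bigr)-\bigl(\ell'_+-p'_3k(u)\bigr)^2 .
\end{equation}
The highest term of this Laurent polynomial is $-2\varkappa u$. Its lowest term is $-k_1^2p^2/u^2$ if $n=3$, and ${g'_+}^2/u$ if $n=2$. Therefore
\begin{equation}\label{U}
U(u)=-\frac{u^{n-1}\Delta(u)}{2\varkappa}=(u-u_1)\cdots(u-u_n)
\end{equation}
is a monic polynomial of degree $n$ with nonzero roots. The second coordinate of the divisor is the rational function
\begin{equation}\label{V}
V(u)=a_{11}-\frac{a_{12}c_{12}}{c_{22}}=p_-k(u)-\beta-p'_3\,\frac{\ell'_+-p'_3k(u)}{p'_+-2u}\,.
\end{equation}

\begin{theorem}\label{main}
Let $\gamma$ be arbitrary, let $M$ be any leaf described in Section 1.1, and take either sign of $y_0$. On an open dense subset of $M$ the roots $u_1,\dots,u_n$ of $U$ are distinct and differ from $p'_+/2$. Together with $\mu_j=V(u_j)$ they satisfy
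\begin{equation}\label{can}
\{u_j,u_k\}=\{\mu_j,\mu_k\}=0\,,\qquad \{u_j,\mu_k\}=2\ii\,u_j\,\delta_{jk}
\end{equation}
and the separation relations
\begin{equation}\label{sep}
\Phi(u_j,\mu_j)=0\,,\qquad j=1,\dots,n\,.
\end{equation}
\end{theorem}

Thus $\ln u_j$ and $\mu_j/2\ii$ are Darboux coordinates. Relations (\ref{sep}) are affine in the integrals $H,K,G$, and their coefficients depend only on one pair $(u_j,\mu_j)$ and on constants. We call
\[
D=P_1+\dots+P_n\,,\qquad P_j=(u_j,\mu_j)\in\Gamma\,,
\]
the reduced divisor. For two fields its abscissas solve a cubic equation. For one field they solve the quadratic equation
\[
(g'_+-2u)(g'_++\varkappa u)=(\ell'_+-k_0g'_3)^2\,u\,.
\]

\section{Reduced divisor and the symplectic form}

In this section we prove Theorem \ref{main}. By (\ref{sym}) the matrix
\[
S=\tilde A\tilde C^{-1}
\]
is symmetric. Let $d$ be the differential on $M$ at fixed $u$, and consider
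\begin{equation}\label{eta}
\eta(u)=\tr\bigl(S\,d\tilde C\bigr)=S_{11}\,dc_{11}+2S_{12}\,dc_{12}+S_{22}\,dc_{22}\,.
\end{equation}
This 1-form on $M$ depends rationally on $u$, with poles only at $0$, $\infty$ and the roots of $U$. Let $\eta_0$ and $\eta_\infty$ be the constant terms of its Laurent expansions at $0$ and $\infty$. The residue theorem gives
\begin{equation}\label{rt}
-\sum_{\text{distinct }u_j}\ \res_{u=u_j}\frac{\eta(u)}{u}=\eta_0-\eta_\infty\,.
\end{equation}
We compute the three contributions in turn, using
\begin{equation}\label{S}
S_{11}=\frac{a_{11}c_{22}-a_{12}c_{12}}{\Delta}\,,\quad
S_{12}=\frac{a_{21}c_{22}-a_{22}c_{12}}{\Delta}\,,\quad
S_{22}=\frac{a_{22}c_{11}-a_{21}c_{12}}{\Delta}\,.
\end{equation}
The sign $\equiv$ means equality up to a closed 1-form.

\subsection{Contribution of infinity}

At $u\to\infty$ all $dc_{ij}$ are bounded, $S_{12}$ and $S_{22}$ tend to zero, and $S_{11}\to(b-\gamma)/\varkappa$. By (\ref{inf}),
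\[
\eta_\infty=(b-\gamma)\,d\ln\bigl(k_0(2\gamma-b)\bigr)\equiv b\,d\ln k_0=p_-dk_0+\ell_-d\tau-\tau\,d\ell_-\,.
\]
Hence
\begin{equation}\label{etainf}
\eta_\infty\equiv 2\ell_-d\tau-k_0\,dp_-\,.
\end{equation}

\subsection{Contribution of zero}

Differentiating (\ref{prime}) with respect to $\tau$, we get $\partial_\tau x'=\epsilon\times x'$, where $\epsilon_+=-2\ii$ and $\epsilon_-=\epsilon_3=0$. So the composition of $\mathcal R$ with the rotation (\ref{prime}) has the Maurer--Cartan form $\widehat\Omega=\Omega'+\epsilon\,d\tau$. It satisfies (\ref{mc}) with $p',q'$ in place of $p,q$, and
\begin{equation}\label{shift}
2\ii\,\ell'\cdot\widehat\Omega=2\ii\,\theta+2\ell_-d\tau\,.
\end{equation}
We claim that in both cases
\begin{equation}\label{eta0}
\eta_0\equiv2\ii\,\ell'\cdot\widehat\Omega-k_0\,dp_-\,.
\end{equation}
Until the end of this subsection all components of $\ell,p,q,g$ are the primed ones, and we omit the primes.

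\paragraph{Two fields.} From (\ref{ac}) we have
\[
c_{11}=-\frac{k_1^2p_-}{u^2}+\frac{q_++2k_1(\beta-k_0p_-)}{u}+\varkappa\,,\qquad
c_{12}=-\frac{k_1p_3}{u}+\ell_+-k_0p_3\,.
\]
The three numerators in (\ref{S}) are $k_1p^2/u+O(1)$, $O(u^{-1})$ and $O(u^{-2})$, while $\Delta=-k_1^2p^2/u^2+O(u^{-1})$. So there are functions $\chi,\phi,\rho$ such that
\[
S_{11}=-\frac{u}{k_1}-\frac{\chi u^2}{k_1^2}+O(u^3)\,,\qquad
S_{12}=-\frac{\phi u}{k_1}+O(u^2)\,,\qquad S_{22}=\rho+O(u)\,.
\]
In the equation $\tilde A=S\tilde C$ take the coefficients of $u^0$, $u^1$, $u^{-1}$, $u^0$ in the entries $11$, $12$, $21$, $22$, respectively. This gives
\begin{equation}\label{four}
\begin{aligned}
\beta+q_+/k_1&=(\chi+k_0)p_-+\phi p_3\,,&\qquad \ell_+&=(\chi+k_0)p_3-\phi p_+\,,\\
\ell_-+q_3/k_1&=\phi p_--\rho p_3\,,& 2\ell_3+\beta&=\phi p_3+\rho p_+\,.
\end{aligned}
\end{equation}
The constant term of (\ref{eta}) is
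\begin{align*}
\eta_0&=-\frac{1}{k_1}\,d\bigl(q_++2k_1(\beta-k_0p_-)\bigr)+\frac{\chi}{k_1^2}\,d(k_1^2p_-)+\frac{2\phi}{k_1}\,d(k_1p_3)+\rho\,dp_+\\
&\equiv-\frac{dq_+}{k_1}+2\bigl((\chi+k_0)p_-+\phi p_3-\beta\bigr)\frac{dk_1}{k_1}+\chi\,dp_-+2\phi\,dp_3+\rho\,dp_+\,.
\end{align*}
By the first relation (\ref{four}), the expression in brackets equals $q_+/k_1$. Adding the exact form $2d(q_+/k_1)$, we obtain
\[
\eta_0\equiv\frac{dq_+}{k_1}+\chi\,dp_-+2\phi\,dp_3+\rho\,dp_+=\xi\cdot dp+\zeta\cdot dq-k_0\,dp_-\,,
\]
where
\[
\xi_+=2(\chi+k_0)\,,\quad \xi_-=2\rho\,,\quad \xi_3=2\phi\,,\qquad \zeta_-=2/k_1\,,\quad \zeta_+=\zeta_3=0\,.
\]
By (\ref{mc}), $\xi\cdot dp+\zeta\cdot dq=\widehat\Omega\cdot(p\times\xi+q\times\zeta)$. Finally, (\ref{vec}) and (\ref{four}) give
\begin{align*}
(p\times\xi+q\times\zeta)_+&=2\ii\bigl((\chi+k_0)p_3-\phi p_+\bigr)=2\ii\ell_+\,,\\
(p\times\xi+q\times\zeta)_-&=2\ii\bigl(\phi p_--\rho p_3-q_3/k_1\bigr)=2\ii\ell_-\,,\\
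(p\times\xi+q\times\zeta)_3&=\ii\bigl(\rho p_+-(\chi+k_0)p_-+q_+/k_1\bigr)=2\ii\ell_3\,.
\end{align*}
This proves (\ref{eta0}) for $n=3$.

\paragraph{One field.} Now $k=k_0$ and $c_{11}=g_+/u+\varkappa$. The entries $a_{11}$, $a_{22}$, $c_{12}$ do not depend on $u$, and (\ref{S}) gives
\begin{gather*}
S_{11}=\frac{a_{11}g_+-g_3c_{12}}{g_+^2}\,u+O(u^2)\,,\qquad S_{12}=\frac{g_3}{g_+}+O(u)\,,\\
S_{22}=\frac{a_{22}g_+-g_3c_{12}}{g_+^2}+O(u)\,.
\end{gather*}
Since $a_{11}+a_{22}=2\ell_3+k_0g_-$, we find
\[
\eta_0=(2\ell_3+k_0g_-)\frac{dg_+}{g_+}+2g_3\,d\Bigl(\frac{c_{12}}{g_+}\Bigr)
\equiv(2\ell_3+k_0g_-)\frac{dg_+}{g_+}-2(\ell_+-k_0g_3)\frac{dg_3}{g_+}\,.
\]
On the leaf $g_-dg_++2g_3dg_3=-g_+dg_-$, so the terms with $k_0$ add up to $-k_0dg_-$. In the other terms substitute
\[
dg_+=\ii(\widehat\Omega_3g_+-\widehat\Omega_+g_3)\,,\qquad dg_3=\tfrac{\ii}{2}(\widehat\Omega_+g_--\widehat\Omega_-g_+)\,.
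\]
The result is
\[
\eta_0\equiv2\ii\,\ell\cdot\widehat\Omega-2\ii c_2\,\frac{\widehat\Omega_+}{g_+}-k_0\,dg_-\,.
\]
The form $\widehat\Omega_+/g_+$ is closed, because $d\widehat\Omega_+=\ii\widehat\Omega_3\wedge\widehat\Omega_+=g_+^{-1}dg_+\wedge\widehat\Omega_+$. This proves (\ref{eta0}) for $n=2$.

\medskip
Combining (\ref{etainf}), (\ref{shift}) and (\ref{eta0}), we have in both cases
\begin{equation}\label{rhs}
\eta_0-\eta_\infty\equiv2\ii\,\theta\,.
\end{equation}

\subsection{Contribution of the divisor}

We do not yet know that the roots of $U$ are simple. Near any point of an open dense subset of $M$, the distinct roots $u_j$ are analytic functions with constant multiplicities $n_j$, and each $c_{22}(u_j)$ vanishes either nowhere or identically. We work in such a neighbourhood.

Suppose that $c_{22}(u_j)\neq0$, and put $v=(1,-c_{12}/c_{22})^T$. The second column of $\tilde A=S\tilde C$ reads
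\[
S_{12}=\frac{a_{12}-S_{11}c_{12}}{c_{22}}\,,\qquad S_{22}=\frac{a_{22}-S_{12}c_{12}}{c_{22}}\,,
\]
so $S-S_{11}vv^T$ is regular at $u_j$. Moreover $S_{11}=c_{22}V/\Delta$ and $v^Td\tilde C\,v=d(\Delta/c_{22})$. Thus $\eta-V\,d\ln(\Delta/c_{22})$ is regular at $u_j$, and
\begin{equation}\label{resj}
\res_{u=u_j}\frac{\eta(u)}{u}=-n_jV(u_j)\,d\ln u_j\,.
\end{equation}

Suppose that $c_{22}(u_j)=0$. Then $\Delta(u_j)=0$ gives $c_{12}(u_j)=0$, and (\ref{sym}) with $a_{12}=p'_3\neq0$ gives $c_{11}(u_j)=0$. So $\tilde C=(u-u_j)C^\circ$, where $C^\circ$ is regular at $u_j$ and $C^\circ_{22}=-2$. In particular $n_j\geq2$. We have
\[
\eta=\tr\tilde A\;d\ln(u-u_j)+\tr\bigl(\tilde A\,(C^\circ)^{-1}dC^\circ\bigr)\,,
\]
and the previous calculation applies to the last term. The residue is again a multiple of $du_j$.

Now take the differential of (\ref{rt}) and use (\ref{rhs}). We get $2\ii\,d\theta=\sum dF_j\wedge d\ln u_j$ for some functions $F_j$, with one term for each distinct root. The form $d\theta$ has rank $2n$, so there are $n$ distinct roots. Hence all $n_j=1$, the second case does not occur, and (\ref{resj}) yields
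\[
d\theta=\frac{1}{2\ii}\sum_{j=1}^nd\mu_j\wedge d\ln u_j\,.
\]
This is equivalent to (\ref{can}).

At $u=u_j$ the kernel of $\tilde C$ is spanned by $v$. By (\ref{sym}), $\tilde C\tilde Av=\tilde A^T\tilde Cv=0$, so $\tilde Av$ is proportional to $v$. Its first component is $V(u_j)=\mu_j$. Therefore $(v,0)$ is an eigenvector of $\tilde L(u_j)$ with eigenvalue $\mu_j$, which gives (\ref{sep}). Theorem \ref{main} is proved. \qed

\section{Evolution of the reduced divisor}

\subsection{Abel's equations}

Let $y_j=(\mu_j^2-m(u_j))/2$, so that $\partial_\mu\Phi(P_j)=8\mu_jy_j$. This derivative is nonzero at a generic point. Indeed, suppose that $y_j=0$ on an open set. Then $Y(u_j)=0$ makes $u_j$ an integral of motion, whereas $H=\mu_j^2-2u_j-\sigma/u_j$ does not commute with $u_j$.

Let $(H_1,H_2,H_3)=(H,K,G)$, where $G$ is omitted if $n=2$. The bracket of (\ref{sep}) with $u_k$ gives
\[
\sum_{a=1}^n\frac{\partial\Phi}{\partial H_a}(P_j)\,\{H_a,u_k\}=16\ii\,u_j\mu_jy_j\,\delta_{jk}\,.
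\]
Thus the $n\times n$ matrices $\partial_{H_a}\Phi(P_j)/(16\ii\,u_j\mu_jy_j)$ and $\{H_a,u_k\}$ are mutually inverse. Multiply them in the opposite order and put $\dot u_j=\{H,u_j\}$. For two fields we obtain
\begin{equation}\label{abel}
\sum_{j=1}^3\frac{\dot u_j}{u_j\mu_jy_j}=0\,,\qquad
\sum_{j=1}^3\frac{\dot u_j}{u_j^2\mu_jy_j}=0\,,\qquad
\sum_{j=1}^3\frac{(\sigma-u_j\mu_j^2)\,\dot u_j}{u_j^2\mu_jy_j}=8\ii\,.
\end{equation}
For one field the sums have two terms and the middle equation is absent. All the differentials in (\ref{abel}) are odd under $\mu\to-\mu$, in agreement with the linearization on the Prym variety in \cite{brs}. The corresponding complete integral of the Hamilton--Jacobi equation is
\[
W=\frac1{2\ii}\sum_{j=1}^n\int^{P_j}\mu\,\frac{du}{u}\,.
\]

\subsection{Divisor of poles and the elliptic curve}

Let $n=3$, or $n=2$ and $c_2\neq0$. Then $u_0\neq0$, and by (\ref{Y}) the point $O=(u_0,y_0)$ lies on $\mathcal E$. We fix generic values of the integrals, so that $\mathcal E$ is an elliptic curve with holomorphic differential $du/(uy)$.

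\begin{prop}\label{poles}
For the normalization $\vec\alpha=(-\tau,0,0,1)$, the poles of $\psi$ with $u\neq0,\infty$ are the points of $D$ and of the fibre $\pi^{-1}(O)$. Along the level set of the integrals,
\begin{equation}\label{ell}
\sum_{j=1}^n\frac{du_j}{u_jy_j}+2\,\frac{du_0}{u_0y_0}=0\,.
\end{equation}
\end{prop}

\begin{proof}
Poles are the points at which an eigenvector of $L$ is annihilated by $\vec\alpha$. Write the corresponding eigenvector of $\tilde L$ as $(x,z)$ with $x,z\in\mathbb C^2$. The condition becomes $z_2=0$. Since $\tilde L^2$ is block triangular, $\tilde N^Tz=\mu^2z$.

If $z=0$, then $\tilde Cx=0$ and $\tilde Ax=\mu x$, which gives exactly the points $P_j$. If $z=(z_1,0)$ with $z_1\neq0$, then $\tilde N_{12}=0$ and $\mu^2=\tilde N_{11}$. By (\ref{Nt}) this means $(u,y)=O$. Conversely, over $O$ the second component of $\tilde N^Tz=\mu^2z$ reads $4y_0z_2=0$, so $z_2=0$.

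To prove (\ref{ell}), consider the function on $\mathcal E$
\[
F(u,y)=c_{12}\tilde N_{12}+c_{22}(m+2y-\tilde N_{11})\,.
\]
The eigenvalues of $\tilde N$ are $m\pm2y$, and $\tilde C\tilde N$ is symmetric by (\ref{sym}). Therefore
\[
F(u,y)F(u,-y)=\tilde N_{12}\bigl(c_{12}^2\tilde N_{12}+c_{12}c_{22}(\tilde N_{22}-\tilde N_{11})-c_{22}^2\tilde N_{21}\bigr)=-\tilde N_{12}^2\,\Delta\,.
\]
The function $F$ vanishes at $\pi(P_j)$, because $\tilde Nv=\mu_j^2v$ there. Also $F(u_0,-y_0)=-4y_0(p'_+-2u_0)\neq0$ by Lemma \ref{gen}. Hence
\[
\operatorname{div}F=\pi(P_1)+\dots+\pi(P_n)+2\,O-D_\infty\,,
\]
where $D_\infty$ is supported at the points over $u=0,\infty$, which do not move. Abel's theorem gives (\ref{ell}).
\end{proof}

Equation (\ref{ell}) says that the projection of the whole divisor of poles to $\mathcal E$ has a constant reduced representative. For the top with the standard normalization this was found in \cite{ts}. In our setting it accounts for the one holomorphic differential of $\Gamma$ which does not enter (\ref{abel}).

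\subsection{Necessity of the square root}

The coefficients of $U$ and $V$ are rational in $\ell,g,h$ and $y_0$. At $h=0$ and $c_2=0$ the genus of $\Gamma$ drops to two, and Kuznetsov's divisor \cite{kuz} is rational in the original variables. In general such a divisor does not exist.

We use two known facts about one field, for generic values of $c_2,H,K$: the curve $\Gamma$ has genus three, and each component of the complex level set is birational to an abelian surface. See \cite{brs} for the top, and \cite[Section 2, Theorem 2.1]{fgn} for the gyrostat.

\begin{prop}
Let $h=0$, let $\gamma$ be zero or generic, and let $c_2$ be generic. There is no divisor $(u_1,\mu_1)+(u_2,\mu_2)$ on $\Gamma$ which depends rationally on $\ell,g$ and whose four coordinates are functionally independent on $M$.
\end{prop}

\begin{proof}
For such a divisor the $\mu_j$ are algebraic functions of $u_j,H,K$, so $u_1,u_2,H,K$ are independent. Restricting to a generic level set, we get a dominant rational map from an abelian surface to the symmetric square of the smooth model of $\Gamma$. Pull-back by such a map is injective on holomorphic 1-forms. But the symmetric square has three independent holomorphic 1-forms, and an abelian surface has only two.
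\end{proof}

So the degree two of the covering defined by $y_0$ is the smallest possible for a separation of the generic gyrostat in one field on $\Gamma$.

\section{Conclusion}

We have reduced the divisor of poles of the Baker--Akhiezer function modulo the fibres of $\Gamma\to\mathcal E$. The coordinates (\ref{U}), (\ref{V}) of the reduced divisor are canonical variables of separation for the Kowalevski gyrostat in two constant fields, and the equations of motion take the form (\ref{abel}). At $h=0$ the same formulae give a separation on the spectral curve for every value of the area integral, as asked for in \cite{kuz}.

Like Kuznetsov's variables, ours are complex on the real phase space. We do not obtain a real separation, which according to \cite{disc} is unknown for the gyrostat even at $h=0$ and $c_2=0$. By Theorem \ref{main} the vectors $\ell,g,h$ are algebraic functions of $u_j,\mu_j$, but we have not written out these inverse formulae.

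\end{document}
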